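\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1:} }{\hfill\rule{.5em}{.5em}\par\medskip}
\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\D{{\mathbb D}}\def\A{{\mathbb A}}\def\Q{{\bf Q}}
\def\cD{{\cal D}}\def\cO{{\cal O}}\def\cL{{\cal L}}\def\cE{{\cal E}}\def\cZ{{\cal Z}}
\def\m{{\sf m}}\def\eps{\varepsilon}\def\one{{\bf 1}}
\def\wick#1{{:}#1^2{:}}

\begin{document}
\title{Which Way Round Did The Brownian Particle Go?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be the occupation measure of the direction $W_t/|W_t|$ of a Brownian motion in $\R^d$, for $0<t\le1$. When $d\ge2$ it is known that $\mu$ determines the range and the endpoint of $W$. It cannot determine the sense in which a closed loop of $W$ was traversed. We prove that, up to uniform limits, nothing else is lost. For every $d\ge2$, the support of the conditional law of $W$ given $\mu$ is almost surely the closure of the set of paths obtained from $W$ by finitely many loop reversals. In the plane, for example, $\mu$ determines the parity of the winding number around every point off the path.
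\end{abstract}

\section{Introduction}

\begin{quotation}
{\footnotesize\it `In solving a problem of this sort, the grand thing is to be able to reason backwards.'}

\noindent{\small A. Conan Doyle, {\em A Study in Scarlet}.}
\end{quotation}

\noindent An observer at the origin records how long a Brownian particle spends in each direction, but records neither its distance nor the order of events. Which paths are consistent with this record? This paper answers the question in every dimension $d\ge2$.

Let $\Omega$ be the space of continuous paths $f:[0,1]\to\R^d$ with $f(0)=0$, under the uniform norm. Write $\nu_f=\int_0^1\delta_{f(t)}\,dt$, and let $\mu_f$ be the image of $\nu_f$ under $x\mapsto x/|x|$, with any convention at $0$. Let $W$ be a standard Brownian motion and put $\mu=\mu_W$. A random object {\em can be recovered} if it is almost surely a measurable function of $\mu$.

Pemantle, Peres, Pitman and Yor \cite[Theorem 1.2]{PPPY} proved that the range and the endpoint of $W$ can be recovered for $d\ge3$, and hence the whole path for $d\ge4$. They conjectured that the range cannot be recovered for $d=2$. Zhao and Zhao \cite{ZZ} disproved this by recovering $\nu_W$. In dimensions 2 and 3 these results leave open how much is known about the route through the range.

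One obstruction was pointed out in \cite{PPPY}. If $f(s)=f(t)$ with $s<t$, we may {\em reverse the loop}, replacing $f(u)$ by $f(s+t-u)$ for $u\in[s,t]$. This does not change $\nu_f$. Let $\cO(f)$ be the set of paths obtained from $f$ by finitely many successive loop reversals, and let $[f]$ be its closure in $\Omega$.

\begin{theorem}\label{main}
Let $d\ge2$.

(a) There is a Borel set $\Omega_0\subset\Omega$ of Wiener measure one such that, for all $f,g\in\Omega_0$,
$$\mu_f=\mu_g\quad\Longleftrightarrow\quad g\in[f].$$

(b) Almost surely, the support of the conditional law of $W$ given $\mu$ is $[W]$.
\end{theorem}

Thus $[W]$ can be recovered, and it is the smallest recoverable closed set of paths that contains $W$. Part (b) has the following immediate consequence.

\begin{corollary}\label{cor}
Let $F:\Omega\to\R$ be Borel and almost surely continuous on $[W]$. Then $F(W)$ can be recovered if and only if $F$ is almost surely constant on $\cO(W)$.
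\end{corollary}

All paths in $[W]$ have the same range and endpoint, and $[W]=\{W\}$ for $d\ge4$, so the theorem contains the earlier results. To see something new, take $d=2$ and $z$ off the range. The endpoint gives the total change of $\arg(W_t-z)$ modulo $2\pi$. Reversing a loop alters this change by a multiple of $4\pi$. Hence $\mu$ determines it modulo $4\pi$, for all such $z$ at once. Similarly, for $d=3$, close the path by a chord. Then $\mu$ determines the parity of its linking number with every closed curve that it avoids.

The theorem is a continuum version of Kotzig's theorem \cite{Ko}, by which two Euler trails of a finite graph differ by reversals of closed subtrails. The continuum version is not automatic. For the critical planar loop soup, Lehmkuehler, Qian and Werner \cite{LQW} found parity information which survives rewiring but is not determined by the occupation field. The related problem of conditioning a linear Brownian motion on its local times was solved by Warren and Yor \cite{WY}.

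Section \ref{occ} recovers $\nu_W$. Section \ref{path} extends Kotzig's theorem to paths whose range can be cut into small pieces at finitely many points, and deduces Theorem \ref{main}. Sections \ref{double} and \ref{cuts} supply the probabilistic input. The existence of finite cuts is closely related to a question of Burdzy \cite{Bu}. We know of no published proof, so we give one, using the Gaussian free field.

We have not been able to remove the continuity hypothesis from Corollary \ref{cor}.

\begin{question}
For $d=2,3$, can every Borel function on $\Omega$ that is invariant under loop reversals be recovered?
\end{question}

\section{Recovery of the occupation measure}\label{occ}

\begin{proposition}\label{nu}
For $d\ge2$ the measure $\nu_W$ can be recovered.
\end{proposition}

For $d\ge3$ the range can be recovered \cite{PPPY}, and $\nu_W$ is a constant times the Hausdorff measure with gauge $r^2\log\log(1/r)$ on the range \cite{CT}. The planar case is the theorem of \cite{ZZ} mentioned above. We include a short proof.

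\medskip
\begin{pf}[Proof for $d=2$]
Write $W=\rho e^{i\theta}$, and let $\beta$ be the linear Brownian motion with $d\theta=d\beta/\rho$. For integers $j\ge0$ and $n$ put
$$m_j(n)=\int_0^1\rho^{2j}e^{in\theta}\,dt,\qquad X_j^n(t)=\int_0^t\rho^{2j+1}e^{in\theta}\,d\beta .$$
The $m_0(n)$ are the Fourier coefficients of $\mu$, and the whole array $m_j(n)$ determines $\nu_W$. It therefore suffices to show that, for fixed $j$ and $k$,
\begin{equation}\label{rec}
\frac1{4N}\sum_{n=1}^N n(n+k)\,m_j(n+k)\overline{m_0(n)}\longrightarrow m_{j+1}(k)\quad\hbox{in }L^1 .
\end{equation}
It\^o's formula for $\rho^{2j+2}e^{in\theta}$ gives $n\,m_j(n)=2iX_j^n(1)+O(1/n)$ in $L^2$. Also
$$X_j^{n+k}(1)\overline{X_0^n(1)}=m_{j+1}(k)+\int_0^1\Big(\rho X_j^{n+k}e^{-in\theta}+\rho^{2j+1}\overline{X_0^n}e^{i(n+k)\theta}\Big)d\beta .$$
Let $P_N(t,\phi)=N^{-1}\sum_{n=1}^NX_j^{n+k}(t)e^{-in\phi}$. We have
$$\Big|\frac1N\sum_{n=1}^Ne^{in(\theta_s-\phi)}\Big|^2\le CN^{-1/2}\rho_s^{1/2}|B_s|^{-1/2},$$
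where $B=\rho\sin(\theta-\phi)$ is a linear Brownian motion. Since $\int_0^1|B_s|^{-1/2}ds$ has all moments, the Burkholder--Davis--Gundy inequality gives $\E|P_N(t,\phi)|^8\le CN^{-2}$. A trigonometric polynomial $P$ of degree $N$ satisfies $\sup|P|^8\le CN\int|P|^8$, so $\E\sup_\phi|P_N(t,\phi)|^8\le C/N$. This bound, used also with $j=k=0$, shows that the average over $n\le N$ of the stochastic integrals tends to zero in $L^2$. Now (\ref{rec}) follows.
\end{pf}

\section{Recovery of the path up to loop reversals}\label{path}

Let $f\in\Omega$ have range $R$, which is a locally connected continuum. A point of $R$ is {\em simple} if $f$ visits it only once. A point of a finite set $S\subset R$ is {\em essential} if it lies in the closure of at least two components of $R\setminus S$. A {\em local cut point} is an essential point of some finite set. Call $f$ {\em tame} if it has the following properties.
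\begin{enumerate}
\item[(1)] The points $f(0)$, $f(1)$, and $f(t)$ for almost every $t$, are simple.
\item[(2)] Every local cut point is simple.
\item[(3)] For each $\eps>0$ there is a finite set $S$ such that every component of $R\setminus S$ has diameter less than $\eps$.
\end{enumerate}
Loop reversals preserve these properties.

Let $\cZ(f)=\{(s,t):s<t,\ f(s)=f(t)\}$ and let $\cD\subset\cZ(f)$. Identifying finitely many pairs from $\cD$ turns $[0,1]$ into a finite graph. Follow an Euler trail of this graph from 0 to 1 at unit speed and apply $f$. We call the resulting path a {\em $\cD$-rearrangement} of $f$. (A trail is a walk that repeats no edge.)

The next two lemmas are proved in Sections \ref{double} and \ref{cuts}. The proposition after them is deterministic.

\begin{lemma}\label{tame}
For $d\ge2$, almost surely $W$ is tame.
\end{lemma}

\begin{lemma}\label{dense}
On an enlarged probability space there is a countable dense set $\cD\subset\cZ(W)$ with the following property. For each Wiener-null set, almost surely no $\cD$-rearrangement of $W$ lies in that set.
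\end{lemma}

\begin{proposition}\label{euler}
Let $f$ and $g$ be tame with $\nu_f=\nu_g$, and let $\cD$ be dense in $\cZ(f)$. Then $g$ is a uniform limit of $\cD$-rearrangements of $f$.
\end{proposition}

\begin{pf}[Proof of Theorem \ref{main} assuming these three statements]
Every rearrangement of $f$ lies in $\cO(f)$. This is Kotzig's theorem, whose proof we recall. Suppose that the current trail agrees with the desired one up to some stage, and that the desired one continues with the edge $e$. If the current trail later crosses $e$ backwards, one reversal brings $e$ to the front. Otherwise its remainder is $PeQ$, with $P$ closed. The rest of the desired trail connects $P$ to $Q$, so they share a vertex. Reversing the subtrail between the two visits to this vertex reduces us to the first case.

By Proposition \ref{nu}, $\nu_W=\chi(\mu_W)$ almost surely for some measurable $\chi$. Let $\Omega_0$ be a Borel set of full measure consisting of tame paths $f$ with $\nu_f=\chi(\mu_f)$. If $f,g\in\Omega_0$ and $\mu_f=\mu_g$, then $g\in[f]$ by Proposition \ref{euler}. Conversely, $g\in[f]$ implies $\nu_g=\nu_f$. This proves (a).

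Let $\Sigma(\mu)$ be the support of the conditional law. By (a), $\Sigma(\mu)\subset[W]$ almost surely. The set $\{f:f\notin\Sigma(\mu_f)\}$ is Wiener-null, so by Lemma \ref{dense} the set $\Sigma(\mu)$ contains every $\cD$-rearrangement of $W$. By Proposition \ref{euler} it contains $\cO(W)$, and hence $[W]$.
\end{pf}

The rest of this section proves Proposition \ref{euler}. Fix $f,g,\cD$ as in its statement. The paths have the same range $R$, namely the support of $\nu_f$.

Let $S$ be finite, let $O$ be a component of $R\setminus S$, and let $x\in S\cap\overline O$. Then
\begin{equation}\label{half}
\hbox{some component interval of $f^{-1}(O)$ has an endpoint mapped to $x$.}
\end{equation}
Otherwise, by uniform continuity, only finitely many of these intervals would have images coming near $x$, and none would reach it. This holds for any continuous path. By (2), at an essential point both $f$ and $g$ therefore pass from one component to another, and no third component is adjacent. Deleting an inessential point from $S$ merely adds that point to one component. So (3) provides finite sets $S_1\subset S_2\subset\cdots$, all of whose points are essential, such that the components of $R\setminus S_n$ have diameter less than $1/n$.

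When all points of $S$ are essential we call them {\em gates}, and we call the closures of the components of $R\setminus S$ {\em cells}. The cells of $S_n$ have {\em level} $n$. A cell has an odd number of gates exactly when it contains just one of $f(0)$ and $f(1)$. The same is true for $g$, so $f(1)=g(1)$. The {\em terminals} of a cell are its gates, together with whichever of $f(0),f(1)$ it contains.

For a cell $v$ and $h\in\{f,g\}$, the set $h^{-1}(v)$ is a finite union of closed intervals whose endpoints correspond to the terminals. Identify finitely many pairs of its times, taken from $\cD$ if $h=f$ and from $\cZ(g)$ if $h=g$. In the resulting graph the terminals have degree one and all other degrees are even. The graph {\em realizes} a pairing of the terminals if partners can be joined by edge-disjoint trails. Further identifications never destroy a realization. We fix such a graph $H_h(v)$ which realizes as many pairings as possible and is connected. Connectedness can be arranged because $v$ is connected and $\cD$ is dense.

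By parity, any family of edge-disjoint trails between terminals extends to a realization of a pairing. Suppose now that $v$ is divided into cells $w$. Trails in $H_h(v)$ induce trails in each $w$, so gluing the graphs $H_h(w)$ at their common gates gives a graph that realizes the same pairings as $H_h(v)$.

\begin{lemma}\label{same}
If $v$ is a cell of some level, every pairing realized by $H_g(v)$ is realized by $H_f(v)$.
\end{lemma}

We shall localize a counterexample at a point and then reroute the trails away from that point, in the spirit of the irrelevant vertex method of \cite{RS}. The rerouting uses the next lemma, in which a {\em ray} is a one-way infinite trail.

\begin{lemma}\label{rays}
Let $G$ be an infinite locally finite graph in which every finite vertex set is contained in a finite set with connected complement. Suppose we have finitely many edge-disjoint finite trails and rays, and that the unused edges form a graph with even degrees. Then any two of the rays can be replaced by a finite trail joining their starting points, and the other rays by rays with the same starting points, so that these hypotheses still hold.
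\end{lemma}

\begin{pf}
Call the two rays $a$ and $b$. A path is {\em admissible} if each of its edges is unused, or belongs to a ray and is crossed in the direction of that ray. Let $X$ be the set of vertices reachable from $a$ by admissible paths. No ray leaves $X$, and no unused edge joins $X$ to its complement. Thus $X$ is infinite and has a finite edge boundary, so it is cofinite. In particular some admissible path leads from $a$ to $b$.

Among all systems satisfying the hypotheses, with the given finite trails and starting points, choose one for which such a path is shortest. If its length is zero, join $a$ to $b$ at a common vertex and discard their tails. We show that the length cannot be positive. Let $e=pq$ be the first edge of the path.

If $e$ lies on a ray $c$, then $c\ne a,b$ by minimality. Exchange the tails of $a$ and $c$ at $p$, so that $a$ takes $e$. Admissibility is unchanged, and now $q$ is on $a$. This contradicts minimality.

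If $e$ is unused, prolong it through unused edges until it returns to $p$, or for ever. This is possible because the degrees are even. In the first case splice the closed trail into $a$, and in the second use the new trail as the tail of $a$. The part of the path after its last vertex on the new ray $a$ is admissible and shorter, again a contradiction.
\end{pf}

\begin{pf}[Proof of Lemma \ref{same}]
Suppose that $\pi$ is realized by $H_g(v)$ but not by $H_f(v)$. Divide $v$ into cells of the next level, give each the graph $H_g$, and change these graphs to $H_f$ one at a time. Some change, in a cell $v_1$, destroys $\pi$. Freeze the graphs that the other cells have at that moment, and repeat inside $v_1$. We obtain cells $v\supset v_1\supset v_2\supset\cdots$ shrinking to a point $x$. For every $n$, with the frozen graphs outside $v_n$, the pairing $\pi$ is realized if $v_n$ carries $H_g(v_n)$ and is not realized if it carries $H_f(v_n)$.

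Choose $m$ so that $x$, if it is ever a gate, is already a gate of $v_m$. For $n\ge m$ the number of components of $v_n\setminus\{x\}$ is nondecreasing, and it is at most two by (2) and (\ref{half}). Increasing $m$, we may assume that it is constant. If it is two, declare $x$ a gate, which splits each $v_n$ into two cells. We now have one or two decreasing sequences of cells $(u_n)_{n\ge m}$ such that $u_n\setminus\{x\}$ is connected and is the union of the frozen cells in $u_n$. The realizations of $\pi$ induce pairings in the cells $u_m$, and these are the same for infinitely many $n$. So the following claim gives a contradiction.

\begin{quote}
Claim: if a pairing in $u_m$ is realized with $H_g(u_n)$ for infinitely many $n$, then it is realized with $H_f(u_n)$ for all large $n$.
\end{quote}

Glue all the frozen graphs in $u_m$ into one infinite graph $G$. Its part inside each $u_n$ is connected, so $G$ is as in Lemma \ref{rays}. Its vertices of odd degree are the terminals of $u_m$ other than $x$. In the $n$th realization, follow the trail from each of these terminals until it ends or reaches $u_n$. Along a subsequence these trails converge edge by edge. The limit is an edge-disjoint system consisting of finite trails that join partners and of rays from the remaining terminals other than $x$.

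Apply Lemma \ref{rays} to each pair of partners that have rays. We are left with finite trails joining partners and, if $x$ is a terminal, one ray from the partner of $x$. For large $n$ the finite trails avoid $u_n$. Stop the ray, if there is one, when it reaches $u_n$, and continue to $x$ in the connected graph $H_f(u_n)$. This proves the claim.
\end{pf}

\begin{pf}[Proof of Proposition \ref{euler}]
In each cell $v$ of level $n$ the path $g$ itself pairs the terminals. Realize this pairing in $H_f(v)$. The unused edges form closed trails, which we splice in, using the connectedness of $H_f(v)$. Concatenation gives a $\cD$-rearrangement $f_n$ of $f$ that visits the same sequence of cells as $g$. Hence there are increasing homeomorphisms $\tau_n$ of $[0,1]$ with $\|f_n\circ\tau_n-g\|\le1/n$.

It remains to remove the time changes. Write $\nu=\nu_g=\nu_{f_n}$. We have $\tau_n(t)\le\nu(f_n[0,\tau_n(t)])$, so $\limsup\tau_n(t)\le\nu(g[0,t])=t$, by (1). The same argument on $[t,1]$ gives $\liminf\tau_n(t)\ge t$. Thus $\tau_n$ tends uniformly to the identity, and $f_n\to g$.
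\end{pf}

\section{Double points and local cut points}\label{double}

For $d\ge4$ there are no double points and Lemmas \ref{tame} and \ref{dense} are trivial. Let $d=2$ or $3$. The intersection local time $\alpha(ds\,dt)$ is the limit of $\delta_\eps(W_s-W_t)\,ds\,dt$, where $\delta_\eps$ is an approximate identity. The convergence holds in every $L^p$ on products of disjoint closed intervals, and $\alpha$ is a $\sigma$-finite measure on $\cZ(W)$. We need two standard properties of $\alpha$, for which we follow Le Gall \cite{LG}.

\medskip
\begin{pf}[Proof of Lemma \ref{dense}]
Given $W$, let $\cD$ be an infinite sequence of independent samples from a probability measure equivalent to $\alpha$.

We first show that $\alpha$ has full support in $\cZ(W)$. By absolute continuity it suffices to consider independent Brownian motions $B,B'$ on $[0,1]$. Let $Z$ be the indicator that their mutual intersection local time vanishes. To define $Z$ everywhere, use the lower limit of the approximations along a fixed fast sequence $\eps\to0$. We must show that $Z=0$ almost surely on the event $B[0,r]\cap B'[0,r]\ne\emptyset$, for $r<1$.

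Let $M_{s,t}$ be the average of $Z$ over independent continuations of $B$ after time $s$ and of $B'$ after time $t$. Two motions from the same point have positive intersection local time, by scaling and the zero-one law. So $M_{s,t}=0$ whenever $B_s=B'_t$ and $s,t<1$. Let $\tau$ be the hitting time of $B[0,r]$ by $B'$, and let $\sigma$ be the first time that $B$ visits $B'_\tau$. On $\{\tau\le r\}$ the strong Markov property of $B'$ gives $\E(M_{\sigma,1}\mid B,B'|_{[0,\tau]})=M_{\sigma,\tau}=0$. Given $B'$, the process $M_{\cdot,1}$ is the optional projection of $Z$, and hence a nonnegative martingale. It vanishes at $\sigma$, so it vanishes at time 1. Thus $\cD$ is dense.

Next choose $j$ pairs according to $\alpha^{\otimes j}$, at points $x_1,\dots,x_j$, and cut $W$ at the $2j$ times. By the Markov property, the measure of the pieces is a sum over the orders in which $x_1,x_1,\dots,x_j,x_j$ can be visited. Each term is a product of $2j+1$ unnormalized bridge measures, integrated over the $x_i$, the endpoint, and durations with sum one. Following another Euler trail permutes and reverses the bridges, which carries one term to another. So rearrangement respects null sets.
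\end{pf}

\begin{pf}[Proof of Lemma \ref{tame}, apart from (3) in the plane]
Property (1) holds because points are polar.

For (2) we adapt the argument of Burdzy and Lawler \cite{BL} for global cut points. Let $\xi(j,k)$ be the intersection exponent. Thus packets of $j$ and $k$ independent Brownian crossings of a shell with radii $\eps$ and 1 are disjoint with probability at most $\eps^{\xi(j,k)-o(1)}$, uniformly in the endpoints. We use that $\xi(1,2)=4-d$ and that $\xi$ is strictly increasing in each argument; see \cite{BL,La}. Hence $\xi:=\min\{\xi(1,3),\xi(2,2)\}>4-d$.

Suppose that a local cut point $x$ is visited twice. It is neither $W_0$ nor $W_1$. Take a small rational $r$ and, for small $\eps$, a point $z\in\eps\mathbb Z^d$ with $|z-x|<\eps$. The shell $\{\eps<|y-z|<r\}$ is crossed at least four times. By (\ref{half}), four of the crossings form two disjoint nonempty packets.

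For fixed $z$ with $|z|>r$, four crossings occur with probability $O(\eps^{2(d-2)})$. More than $\log^2(1/\eps)$ crossings occur before time 1 with probability smaller than any power of $\eps$. Given their endpoints, the crossings of a motion run for all time are independent. So the expected number of such $z$ in a bounded set is at most $\eps^{-d+2(d-2)+\xi-o(1)}$, which tends to zero. This proves (2).

Finally, suppose that (3) holds for $d=2$. By (2), the finite sets may be taken to consist of simple points. For $d=3$, pull them back under the projections onto two coordinate planes. The union of the preimages is finite and gives (3).
\end{pf}

\section{Finite cuts and the two-dimensional case}\label{cuts}

A point of a planar set is {\em regular} if it has arbitrarily small relative neighborhoods with finite relative boundary. An irregular point remains irregular in any larger set. By compactness, property (3) for $d=2$ follows from the next result.

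\begin{proposition}\label{regular}
For $d=2$, almost surely every point of $W[0,1]$ is regular.
\end{proposition}

The idea is to place Brownian paths inside a Gaussian free field. The field determines a curve that meets the paths only in a set of small dimension. The paths can be rewired without changing the field, and at many scales this produces a finite cut with probability bounded below. A set of small dimension cannot escape all these cuts.

We use the normalization of \cite{ALS2}, in which the height gap is $2\lambda$ with $\lambda=\sqrt{\pi/8}$. Let $a$ be a positive multiple of $2\lambda$, and let $\Psi$ be the free field in the unit disc $\D$ with boundary value $a$. Let $\cL$ and $\cE$ be independent Poisson processes of unoriented paths in $\D$. Their intensities are $1/2$ times the Brownian loop measure and $a^2/2$ times the boundary-to-boundary excursion measure. Let $K$ be the union of the excursions. Let $\A$ be the closure of the union of all paths linked to an excursion by a finite chain of intersecting paths. We quote three results.

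\begin{enumerate}
\item[(F1)] There is a coupling in which $\A$ is the first passage set of $\Psi$ to level 0, and $\frac12\wick\Psi$ is the occupation field of $\cE$ plus the centered occupation field of $\cL$ \cite[Section 5]{ALS2}.
\item[(F2)] Consider a free field in a Jordan domain with boundary values $v,v'$ on complementary arcs $I,I'$. Suppose that $\rho=(u-v)/\lambda$ and $\rho'=(v'-u)/\lambda-2$ both exceed $-2$. Then there is a level line joining the ends of $I$, with value $u$ on the side facing $I$ and $u+2\lambda$ on the other side. It is a thin local set determined by the field. It is a simple SLE$_4$ curve with force points of weights $\rho$ and $\rho'$ on the sides of $I$ and $I'$ \cite{WW}.
\item[(F3)] The field determines a CLE$_4$, whose loops carry the boundary values $a\pm2\lambda$. The first passage set is the closure of a union of successively drawn level lines with nonnegative values on both sides. Such a line does not enter a complementary component of a bounded-type thin local set whose boundary values are at most 0 \cite{ALS1,AS,ASW}.
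\end{enumerate}
Resampling $\Psi$ given $(\A,\wick\Psi)$ preserves (F1). So we may assume that, given this pair, $\Psi$ is independent of $(\cL,\cE)$.

\begin{lemma}\label{thin}
For each $\beta\in(0,1)$, the field $\Psi$ determines a curve $\Gamma\subset\D$, a compact set $S\subset\Gamma$, and a connected local set $\Lambda\supset S\cup\partial\D$ with the following properties.

(i) Almost surely $\Gamma\cap\A\subset S$ and $\dim_H S\le\beta$.

(ii) Given $\Lambda$ and its boundary values, $\Psi$ is a zero-boundary free field in $\D\setminus\Lambda$ plus a function bounded by $a+4\lambda$.

(iii) With probability at least $1/2$, both the diameter of $\Gamma$ and its distance from $\partial\D$ exceed an absolute constant $\eps_0>0$.
\end{lemma}

\begin{pf}
Fix a small $\delta\in(0,\lambda)$. A {\em bead} is a Jordan domain with two marked boundary points, carrying a value $v$ on one boundary arc $I$ and the value $v$ or $v+\delta$ on the other. The first bead is the interior of the CLE$_4$ loop around 0, with a diametral pair of points marked.

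In a bead, draw the level line $\eta$ of (F2) with $u=v-\delta$. Its weights are $\rho=-\delta/\lambda$ and $\rho'\in(-2,0]$. The components between $\eta$ and $I$ are beads with values $v-\delta$ and $v$. They are strung together along the {\em pinch set} $\eta\cap\overline I$. Repeat in each new bead until both values are at most 0, which takes finitely many generations.

In each final bead join the marked points by the hyperbolic geodesic. These geodesics and the union $S$ of all pinch sets form a curve $\Gamma$, because the diameters of the children of each bead tend to zero. The set $S$ is compact, being the part of $\Gamma$ outside the open final beads. Let $\Lambda$ be the closed union of the CLE$_4$ carpet and all the level lines. Then (ii) and (iii) hold by construction. By (F3), $\A$ avoids the final beads. It remains to bound the dimension of one pinch set.

Map the bead to the upper half-plane, with $I$ going to $(0,\infty)$. Let $g_t$ be the Loewner maps of $\eta$, $U_t$ the driving function and $V_t$ the right force point. For $x>0$, until $x$ is swallowed, put
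$$X=g_t(x)-U_t,\qquad J=\frac{g_t(x)-V_t}{X},\qquad \Upsilon=\frac{g_t(x)-V_t}{g_t'(x)} .$$
Let $b=1+\rho/2$, $0<r<b$ and $c=(b-r)/r$. We modify the usual boundary martingale (compare \cite{MW}). The left force point contributes a nonpositive drift to $J$, since $\rho'\le0$. By It\^o's formula the drift of $\Upsilon^{-r^2}(J^r+c)$ is therefore at most
$$\frac{2\Upsilon^{-r^2}}{X^2(1-J)}\big(cr^2J-r(b-r)J^r\big)\le0 .$$
By Koebe's theorem $\Upsilon\le4\,{\rm dist}(x,\eta[0,t])$. Optional stopping now gives $\P(\eta\hbox{ hits }[x,x+\eps])\le C(\eps/x)^{r^2}$. For small $\delta$ we may take $r^2=1-\beta/2$.

Let $\psi$ be the map back to the bead. It is independent of the curve in the half-plane. Fix an interval $[2^l,2^{l+1}]$ and let $E$ be its intersection with $\eta$. For a dyadic subinterval $Q$ with midpoint $x_Q$, put $d_Q=|Q|\,|\psi'(x_Q+i|Q|)|$. The distortion theorem and comparison of areas give $\sum_{|Q|=2^{-k}}d_Q^2\le C$. For $\beta<t\le1$, H\"older's inequality yields
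$$\E\sum_{Q\cap E\ne\emptyset}d_Q^t\le C\sum_{k\ge-l}2^{k\beta/2}2^{-kt/2}<\infty .$$
Integrating $\psi'$ along vertical lines shows that $({\rm diam}\,\psi(E\cap Q))^t$ is at most $C\sum d_{Q'}^t$, summed over the dyadic $Q'\subset Q$ that meet $E$. Hence $\psi(E)$ has zero $t$-dimensional measure.
\end{pf}

We next describe the paths in an annulus. Let $A=\{1<|w|<4\}$ and $M=\{2\le|w|\le3\}$, in coordinates translated and scaled so that the closed disc of radius 4 lies in $\D$. Consider the paths of $\cL\cup\cE$ not contained in $A$. They make finitely many excursions in $A$ that meet $M$, say $N$. Each consists of a {\em core}, running from the first to the last visit to $M$, and two {\em legs}. Number the legs at random, and let the $i$th leg join $z_i\in\partial A$ to $w_i\in\partial M$.

The {\em contents} of $A$ are the points $w_i$, the cores, and the loops of $\cL$ contained in $A$. The {\em exterior} is the unordered collection of paths left when contents and legs are removed. It determines the contents and legs of every annulus disjoint from $A$.

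Write $\m^U_{x,y}$ for the Brownian path measure from $x$ to $y$ in $U$, whose mass is the Green function $G_U(x,y)$. Write ${\sf e}_{z,w}$ for the excursion measure across $A\setminus M$. The pieces of the paths that have cores have joint law proportional to
\begin{equation}\label{markov}
\frac{d{\bf z}\,d{\bf w}}{(2N)!}\Big[\sum_\sigma\prod_{\{i,j\}\in\sigma}\m^{\D\setminus M}_{z_i,z_j}\prod_{i\notin\sigma}a\,\m^{\D\setminus M}_{z_i,\partial\D}\Big]\prod_i{\sf e}_{z_i,w_i}\Big[\sum_\pi\prod_{\{i,j\}\in\pi}\m^A_{w_i,w_j}\Big].
\end{equation}
Here $\sigma$ runs over partial pairings of $\{1,\dots,2N\}$ and $\pi$ over pairings. This is Werner's spatial Markov property \cite{We}, with excursions included. To check it, decompose each path at the ends of its legs. An oriented, rooted loop with $j$ cores has weight $1/(2j)$ times the product of the measures of its pieces, and an oriented excursion has weight $a^2/2$ times that product. The numbers $2j$ and 2 count the choices of root and orientation, so all pairs $(\sigma,\pi)$ receive the same coefficient.

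Let $\Q_N$ be the finite measure on contents given by $d{\bf w}$, the last bracket of (\ref{markov}), and an independent loop soup in $A$. The mass of ${\sf e}_{z,w}$ is bounded above and below when $z,w$ lie on adjacent circles. So (\ref{markov}) has three consequences.
\begin{enumerate}
\item[(M1)] Given the exterior and ${\bf w}$, the legs are independent Brownian excursions.
\item[(M2)] Given the exterior and the legs, the contents have law $\Q_N(\,\cdot\mid{\bf w})$.
\item[(M3)] Given the exterior, the law of the contents is at most $C_N\Q_N$.
\end{enumerate}

A {\em rewiring} of the contents cuts them at finitely many pairs of times with equal positions, and rejoins the four ends at each pair in any way. The result is a new set of cores and loops with the same ${\bf w}$. Rewiring changes neither $\A$ nor the occupation field in (F1).

Call the contents {\em blocked} if the union of the cores can be written as $Y_0\cup Y_1$, where $Y_0\subset\{|w|<3\}$ and $Y_1\subset\{|w|>2\}$ are compact and $Y_0\cap Y_1$ is finite. The cores cover $K\cap M$. So in this case every point of $K\cap\{|w|<2\}$ has a neighborhood in $K\cap\{|w|<3\}$ with finite boundary. Let $q$ be the $\Q_N$-conditional probability of being blocked, given the $\sigma$-field of events invariant under rewiring.

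\begin{lemma}\label{positive}
We have $q>0$ almost everywhere for $\Q_N$.
\end{lemma}

\begin{pf}
As in Section \ref{double}, sample a sequence $\cD$ from the intersection local time of the cores and loops, including their mutual intersections. It is dense among the pairs of distinct times with equal positions.

Rewiring at pairs from $\cD$ respects $\Q_N$-null sets. Indeed, cut at $j$ pairs chosen by intersection local time, at points $x_1,\dots,x_j$. Number the four ends at each $x_i$ at random, so that 1 was joined to 2 and 3 to 4. By Mecke's formula, and the count used for (\ref{markov}), the pieces have measure proportional to $d{\bf w}\,d{\bf x}\sum\prod\m^A$. The sum is over all pairings of the $2N+4j$ ends, and the uncut loops form an independent soup. This measure is invariant under permutations of the four ends at any $x_i$.

The event $\{q=0\}$ is invariant, and its intersection with the blocked event is null. So it suffices to show that almost surely some rewiring at pairs from $\cD$ is blocked.

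Fix the cores. Each component of their union is arcwise connected and contains an even number of the $w_i$. Join these by a finite tree within the component, and let $T$ be the union of the trees. In the edges of $T$ choose finitely many disjoint short arcs $J_l$, lying in the interior of $M$, such that every arc of $T$ from $\{|w|\le2\}$ to $\{|w|\ge3\}$ traverses one of them.

The soup is independent of $T$. Almost surely it contains disjoint small loops in the interior of $M$, the $l$th of which meets $T$, and meets it only in $J_l$. Let $\gamma_l$ be an excursion of this loop away from $J_l$. Almost surely $\gamma_l$ has distinct endpoints and has a cut time, by conformal invariance and the same facts for the half-plane excursion \cite{Vi}. Split $\gamma_l$ at this time into two halves that share only the cut point.

Delete from each $J_l$ the open arc between the endpoints of $\gamma_l$. What remains of $T$ is a finite union of disjoint compact trees $\tau$. Let $\tau^+$ be the closed $\eps$-neighborhood of $\tau$, together with the halves of the $\gamma_l$ attached to $\tau$. For small $\eps$, distinct sets $\tau^+$ meet only at the cut points, and none of them meets both $\{|w|\le2\}$ and $\{|w|\ge3\}$. Hence any contents whose cores lie in $\bigcup\tau^+$ are blocked.

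Cover the times at which the cores lie in $\tau$ by finitely many disjoint relatively open intervals, each containing such a time and having its image within $\eps$ of $\tau$. Since $\tau$ is connected and $\cD$ is dense, finitely many pairs from $\cD$ link these intervals together. Two more pairs for each $l$, close to the ends of $\gamma_l$, link the $l$th loop to the two adjacent trees.

Identifying all these pairs turns the cores and the chosen loops into a finite graph whose vertices of odd degree are the $w_i$. It has a subgraph, with image in $\bigcup\tau^+$, each component of which contains an even number of the $w_i$. Join the $w_i$ in pairs by paths in this subgraph, and add the paths modulo 2. The sum contains edge-disjoint trails pairing the $w_i$, and all other edges of the graph decompose into closed trails. This is the required rewiring.
\end{pf}

An {\em $n$-disc} is a closed disc of radius $16^{-n}$ whose center $z\in16^{-n}\mathbb Z^2$ satisfies $|z|+4^{-n}<1$. Its annuli are $A_k=z+4^{-k}A$ for $n<k\le2n$. Write $N_k$ and $q_k$ for the corresponding values of $N$ and $q$.

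\begin{lemma}\label{few}
There is a constant $C_0$, depending on $a$ but not on $\beta$, such that for every $n$-disc $B$,
$$\P\Big(B\cap\Lambda\ne\emptyset,\ \sum_kN_k>C_0n\Big)\le1000^{-n}.$$
\end{lemma}

\begin{pf}
Call a variable {\em moderate} if, for some $C=C(a)$, the probability that it exceeds $Cn$ while $B$ meets $\Lambda$ is at most $10^{-4n}$. Fix a smooth $\varphi\ge0$, compactly supported in $A$ and equal to 1 on a neighborhood of $M$. Put $\varphi_k(w)=16^k\varphi(4^k(w-z))$.

Let $T_k$ be the integral of $\varphi_k$ along all paths not contained in $A_k$. Let $Z_k$ be its centered integral along the loops contained in $A_k$. In $A_k$ write $\Psi=\phi_k+H_k$, where the $H_k$ are harmonic and the $\phi_k$ are zero-boundary fields, independent of each other and of the $H_k$. By (F1),
\begin{equation}\label{wick}
T_k+Z_k=\tfrac12\langle\wick{\phi_k},\varphi_k\rangle+\langle\phi_kH_k,\varphi_k\rangle+\tfrac12\langle H_k^2,\varphi_k\rangle .
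\end{equation}
Here the constant $\frac12\int\varphi_k(w)(G_\D-G_{A_k})(w,w)\,dw$ has been added to both sides of (F1). It is the mean contribution to $T_k$ of the loops, and it also equals $\frac12\langle{\rm Var}\,H_k,\varphi_k\rangle$.

Condition on $\Lambda$ and its boundary values, and suppose that $\Lambda$ meets $B$. On the support of $\varphi_k$, the value $H_k(w)$ is an average of $\Psi$ over $\partial A_k$, with bounded density relative to the uniform distribution. By Lemma \ref{thin}(ii) these values are jointly Gaussian with means bounded by $a+4\lambda$.

The set $\Lambda$ connects $B$ to $\partial\D$. So the average of $G_{\D\setminus\Lambda}(w,\cdot)$ over $\partial A_l$ is bounded by an absolute constant, and for $w\in\partial A_k$ with $k\ge l$, Beurling's estimate improves this bound to $C2^{-(k-l)}$. The covariance of $H_k(w)$ and $H_l(w')$ is thus at most $C2^{-|k-l|}$. In $\bigoplus_kL^2(\varphi_k\,dw)$ the covariance operator therefore has norm at most $C$ and trace at most $Cn$. A Chernoff bound shows that $\sum\langle H_k^2,\varphi_k\rangle$ is moderate.

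Given the $H_k$, the sum $\sum\langle\phi_kH_k,\varphi_k\rangle$ is centered Gaussian with variance at most $C\sum\langle H_k^2,\varphi_k\rangle$, so it too is moderate. The sums $\sum\langle\wick{\phi_k},\varphi_k\rangle$ and $-\sum Z_k$ are moderate because each has i.i.d.\ terms with an exponential moment. In all these bounds we can increase $C$ to improve the exponent. So (\ref{wick}) shows that $\sum T_k$ is moderate.

Each leg spends a positive time where $\varphi_k=16^k$. By (M1) and scaling, $\E(e^{-T_k}\mid\hbox{exterior of }A_k)\le e^{-cN_k}$ for an absolute $c>0$. Successive conditioning gives $\E\exp\sum(cN_k-T_k)\le1$, and the lemma follows.
\end{pf}

\begin{lemma}\label{avoid}
If $\beta$ is small enough, depending on $a$, then almost surely every point of $\Gamma\cap K$ is a regular point of $K$.
\end{lemma}

\begin{pf}
By (M3) and Lemma \ref{positive}, the conditional probability of $\{N_k\le3C_0,\ q_k<p\}$ given the exterior of $A_k$ tends uniformly to zero with $p$. Choose $p\in(0,1)$ so small that this event occurs for at least $n/3$ of the annuli of a given $n$-disc with probability at most $1000^{-n}$.

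There are $O(256^n)$ $n$-discs. By Lemma \ref{few} and Borel--Cantelli, almost surely for large $n$ every $n$-disc $B$ that meets $S$ has $q_k\ge p$ for at least $n/3$ values of $k$. Therefore
\begin{equation}\label{gain}
\prod_k(1-q_k)\le(1-p)^{n/3}={\rm rad}(B)^{t},
\end{equation}
where $t>0$ depends only on $a$. Take $\beta<t$. For each $m$ we can choose, as a measurable function of $\Psi$, a finite cover ${\cal C}_m$ of $S$ by $n$-discs with various $n\ge m$, such that $\sum_{B\in{\cal C}_m}{\rm rad}(B)^t\le2^{-m}$.

Fix a disc $B$. Let $F$ be $\P(B\in{\cal C}_m\mid\cL,\cE)$ times the indicator of (\ref{gain}). The first factor is a function of $(\A,\wick\Psi)$, so $F$ is invariant under rewiring in each $A_k$. Rewiring in one annulus does not affect the contents of the others. Applying (M2) to the annuli in turn gives
$$\E\Big[F\prod_k\one\{A_k\hbox{ is not blocked}\}\Big]=\E\Big[F\prod_k(1-q_k)\Big]\le{\rm rad}(B)^t\,\P(B\in{\cal C}_m).$$
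The sum of the right side over $B$ is at most $2^{-m}$. Almost surely, then, for all large $m$ every disc of ${\cal C}_m$ that meets $S$ has a blocked annulus. So every point of $S\cap K$ is regular. Finally $\Gamma\cap K\subset S$, because $K\subset\A$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{regular}]
We first recall a classical fact from curve theory: if $R=W[0,1]$ has an irregular point $x$, then it contains a nondegenerate continuum of irregular points. The connected open neighborhoods of $x$ with finite boundary are directed downwards, so their closures intersect in a continuum $C$. Since $x$ is irregular, $C\ne\{x\}$. If $y\ne x$ is regular, take a small neighborhood $V$ of $y$ with finite boundary. The component of $x$ in $R\setminus\overline V$ is one of the neighborhoods above, so $y\notin C$.

Suppose that such a continuum $C$ exists with positive probability. Passing to a subcontinuum, we may assume that it lies in a small disc away from 0. Let $Q\subset\D$ be a closed rectangle. We claim that, with positive probability, a continuum of irregular points of $K$ crosses $Q$ lengthwise.

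Let $U'$ be an open rectangle with closure in $\D$, obtained by lengthening $Q$ slightly at both ends. Take a diametral pair of points of $C$. As polygonal Jordan domains $U$ decrease to the filled hull of $C$, the hyperbolic distance in $U$ between these points tends to infinity. So for some $U$ a conformal map $U\to U'$ sends them into different components of $U'\setminus Q$. Let $V\subset U$ be a closed polygon with $C$ in its interior. Countably many choices of $U$, $V$ and the map suffice, so one fixed choice works with positive probability.

Continue $W$ beyond time 1 until it is outside $U$. It makes finitely many excursions in $U$ that meet $V$. When there are $j$ of them, their joint law is absolutely continuous with respect to the $j$th power of the excursion measure of $U$. That measure is conformally invariant. The $j$th power of the excursion measure of $U'$, restricted to paths that meet the image of $V$, is in turn absolutely continuous with respect to the law of the corresponding pieces of $\cE$. Irregularity is a local topological property, so the claim follows.

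Now choose finitely many rectangles in $\D$ such that every curve as in Lemma \ref{thin}(iii) crosses one of them the short way. As $a\to\infty$, the process $\cE$ is a superposition of more and more independent copies of the process with $a=2\lambda$. So for large $a$, with probability greater than $1/2$, all the rectangles are crossed lengthwise by continua of irregular points of $K$. Then $\Gamma$ contains an irregular point of $K$ with positive probability, contrary to Lemma \ref{avoid}.
\end{pf}

This completes the proofs of Lemma \ref{tame} and Theorem \ref{main}.

\end{document}
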